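\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A central limit theorem for the number of equilibria of large Gaussian random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a stationary isotropic Gaussian vector field on $\R^N$ and let $\cN$ count the equilibria of $\dot x=-mx+f(x)$, the nonlinear May--Wigner model. Below the threshold $m=1$ the mean of $\cN$ is exponentially large, and Fyodorov and Khoruzhenko asked how far $\cN$ deviates from it. When $f$ has independent components, so that its Jacobian is a real Ginibre matrix, we prove for every $0<m<1$ that
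\[
\log(\cN/\E\cN)\to \mathrm{Normal}(-\sigma^2/2,\sigma^2),\qquad N\to\infty,
\]
with an explicit $\sigma^2>0$. When $f$ has a gradient component of any relative strength $\tau>0$, we prove that $\cN$ is typically exponentially smaller than its mean. For $\tau<1$ a typical system still acquires exponentially many equilibria at $m=1$, but with exponent asymptotic to $\frac{1-\tau}{1+\tau}(1-m)^2$, in place of the exponent $(1-m)^2$ of the mean.
\end{abstract}

\section{Introduction}
How many equilibria does a large complex system have? May \cite{M72} linearized such a system about one equilibrium, modelled the Jacobian by a real random matrix, and found that stability is lost at a sharp threshold. To see what lies beyond it, Fyodorov and Khoruzhenko \cite{FK16} proposed counting the equilibria of
\[
\dot x=-mx+f(x),\qquad x\in\R^N,
\]
where $m>0$ and $f$ is a centred, stationary, isotropic Gaussian vector field. We take
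\begin{equation}\label{cov}
\E f_i(x)f_j(y)=\Gamma(r)\delta_{ij}+\tau\Gamma'(r)\frac{u_iu_j}{N},\qquad u=x-y,\quad r=\frac{|u|^2}{2N}.
\end{equation}
Here $0\le\tau\le1$ and $\Gamma(r)=\int e^{-\kappa r}\nu(d\kappa)$, where $\nu$ is any finite measure on $(0,\infty)$ with finite moments of all orders, normalized by $\Gamma'(0)=-1$. Equivalently, $f=\sqrt{1-\tau}f^{(0)}+\sqrt\tau f^{(1)}$, where $f^{(0)}$ has independent components and $f^{(1)}$ is an independent gradient field.\footnote{In \cite{FK16} the two parts may have different kernels, and the first is divergence free. This changes the covariance of the Jacobian by a relative $O(1/N)$, which is discarded there. The field \eqref{cov} has exactly the Jacobian that they analyse. A change of this size can affect the constant $\sigma^2$ below.} For $\tau=0$ the Jacobian $\nabla f(x)$ is a real Ginibre matrix, as in May's model.

The number $\cN$ of solutions of $f(x)=mx$ has mean $m^{-N}\E|\det(\nabla f(0)-m)|$. By an identity going back to Edelman, Kostlan and Shub \cite{EKS94}, this is governed by the density of real eigenvalues. It was found in \cite{FK16}, and for $\tau=1$ in \cite{F04}, that $\E\cN\to1$ if $m>1$, while for $0<m<1$
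\begin{equation}\label{mean}
\E\cN=e^{N\Sigma+o(N)},\qquad \Sigma=\tfrac12(m^2-1)-\log m>0 .
\end{equation}
Fyodorov and Khoruzhenko expected the relative deviations of $\cN$ from its mean to be small, and left their estimation for $m<1$ as an open problem. Simm \cite{S17} proved a central limit theorem for the real eigenvalues themselves, citing this model as a motivation and pointing to the difficulty of fluctuation questions for equilibria. The link between the two counts concerns only their means.

In this article we determine the fluctuations of $\cN$ for $\tau=0$, and show that its relative deviations are not small for any $\tau$. The function $D=\Gamma(0)-\Gamma$ is bounded and strictly concave with $D'(0)=1$. For $0<m<1$ we may therefore define $s>0$ and $\rho\in(0,m^2)$ by
\[
D(s)=m^2s,\qquad \rho=D'(s).
\]

\begin{theorem}\label{th:main}
Let $\tau=0$ and $0<m<1$. As $N\to\infty$ we have $\E\cN\sim\sqrt2\,e^{N\Sigma}$, and $\log(\cN/\E\cN)$ converges in distribution to a normal variable with mean $-\sigma^2/2$ and variance
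\begin{equation}\label{sigma}
\sigma^2=\log\frac{(1-\rho)^{3/2}}{(1-\rho/m^2)\sqrt{1+\rho-2\rho m^2}}>0 .
\end{equation}
\end{theorem}

As $m\uparrow1$ we have $1-\rho\sim2(1-m^2)$, so $\sigma^2\to\frac12\log2$ whatever the kernel $\Gamma$.

A gradient component changes the answer even on the exponential scale. Let $\Sigma^+$ be the infimum of all $x$ with $\PP(\cN\le e^{Nx})\to1$, and $\Sigma^-$ the supremum of all $x$ with $\PP(\cN\ge e^{Nx})\to1$.

\begin{theorem}\label{th:tau}
Let $0<\tau\le1$ and $0<m<1$.
\begin{enumerate}
\item[(i)] We have $\Sigma^+<\Sigma$.
\item[(ii)] If $\tau(2-\rho)<m^2$, then $\displaystyle\Sigma^-\ge\Sigma_*:=\Sigma-\frac{\tau(1-m^2)^2}{2(1+\tau)m^2}>0$.
\item[(iii)] If $\tau<1$, then $\Sigma^+$ and $\Sigma^-$ are both asymptotic to $\dfrac{1-\tau}{1+\tau}(1-m)^2$ as $m\uparrow1$.
\end{enumerate}
\end{theorem}

Thus \eqref{mean} describes a typical system if and only if $\tau=0$. For $\tau<1$ the transition does occur at $m=1$ in a typical system, but \eqref{mean} overestimates the exponent there by the factor $(1+\tau)/(1-\tau)$. We do not determine $\Sigma^\pm$ exactly for $\tau>0$ and fixed $m$.

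Earlier rigorous work on this model and its variants concerns the mean, see \cite{FK16,BFK21,BFI21}. For pure spherical models, concentration about the mean was proved by Subag \cite{Sub17} and Subag and Zeitouni \cite{SZ21} in the gradient case, and by Kivimae \cite{K22} in the non-gradient case. Those proofs show that the second moment is asymptotic to the square of the first, which is false here. We know of no earlier non-degenerate limit law for an exponentially large Kac--Rice count as the dimension grows.

The proofs start from a geometric fact. The field smoothed at scale $s$ typically has a single equilibrium, which we call the centre. For $\tau=0$ almost all equilibria lie at distance about $\sqrt{Ns}$ from it. We condition on the Jacobian $A$ of the smoothed field at the centre, and show that $\cN$ is then concentrated. An integral formula for the mean absolute determinant of a deformed real Ginibre matrix identifies $\log\cN$, up to $o(1)$, with a linear statistic of the singular values of $m-A$.

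Several ideas have precedents. Explaining an excess second moment by a few observables is the principle behind the log-normal laws of \cite{ALR87} and the conditioning method of \cite{RW94}. Conditioning on a centre is in the spirit of \cite{B19}. We regularize determinants as in \cite{BBM22,K22}, and combine a second moment bound with concentration as in \cite{Fr90}.

\medskip\noindent\textit{Note}: The recent preprint \cite{LLR26} of Lacroix-A-Chez-Toine, Le Doussal and Ros computes the typical number of equilibria by the non-rigorous replicated Kac--Rice method. The prediction that the mean can be dominated by rare samples in this model is theirs. Our proofs do not use their results.

\section{Proof of the main result}
We first construct the centre and evaluate the determinants that we need. We then locate the equilibria, compute their conditional mean and variance, and deduce Theorem \ref{th:main}.

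We write $\av M=N^{-1}\Tr M$, $J(x)=\nabla f(x)-m$ and $t(x)=N^{-1}\dv f(x)$. The matrix $X$ has independent $\mathrm{Normal}(0,1/N)$ entries. Positive constants $c,C$ do not depend on $N$, and ``with high probability'' means with probability tending to one. Lipschitz constants of random variables refer to the underlying standard Gaussian variables. We freely use Gaussian concentration and the weighted Kac--Rice formulae \cite[Chapter 6]{AW09}.

\subsection{The centre}
In this subsection $0\le\tau<1$. Let $\bar f$ be the convolution of $f$ with the Gaussian density of covariance $sI$. This convolution turns $e^{-\kappa|u|^2/2N}$ into $(1+\kappa s/N)^{-N/2}e^{-\kappa|u|^2/2(N+\kappa s)}$. We obtain the \emph{smoothing rule}: replacing a factor $f$ by $\bar f$ preserves the form of \eqref{cov} and adds $s/2$ to the arguments of $\Gamma$ and $\Gamma'$. The errors in the two coefficients, and in each of their derivatives, are $O(1/N)$ uniformly in $r$.

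A \emph{centre} is a solution of $\bar f(x)=mx$. Set $a=\tau\rho$ and
\[
A=\nabla\bar f(0),\quad \bar t=\av A,\quad w=|\det(1-A/m)|,\quad g=f-\bar f(0),\quad Z=\#\{y:g(y)=my\}.
\]
If $x$ is a centre, then $Z$ computed for the field $f(x+\cdot)$ equals $\cN$.

\begin{lemma}\label{lem:centre}
(a) We have $\E w\to1$. With high probability there is exactly one centre $x_0$, and the law of $f(x_0+\cdot)$ is within $o(1)$ of $w\,d\PP$ in total variation. Moreover $\E\phi(\cN)\le\E[w\phi(Z)]$ for all $\phi\ge0$.

(b) If $\tau=0$, then $w$ is bounded in $L^p$ for every $p<\infty$.

(c) If $\tau>0$, then $\E[w;\mathcal E_N]\to0$ for any events such that $\PP(\mathcal E_N\mid\bar t\,)\to0$ uniformly on $|\bar t+a/m|\le N^{-2/5}$.
\end{lemma}

\begin{proof}
Let $\Psi\ge0$ be measurable. By stationarity, the expected sum of $\Psi(f(x+\cdot))$ over the solutions of $\bar f(x)-mx=b$ does not depend on $b\in\R^N$. Average over $b$ with a probability density $\varphi$. The area formula and stationarity give
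\begin{equation}\label{palm}
\E\sum_{\text{centres }x}\Psi(f(x+\cdot))=\E\Big[|\det(A-m)|\Psi(f)\int\varphi(\bar f(0)-mx)\,dx\Big]=\E[w\Psi(f)].
\end{equation}
Almost surely $\bar f$ grows sublinearly, so a centre exists by Brouwer's theorem. Thus (a) follows once $\E w\to1$.

By the smoothing rule, $N\E A_{ik}A_{jl}=\rho_N\delta_{ij}\delta_{kl}+a_N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, where $\rho_N=\rho+O(1/N)$ and $a_N=a+O(1/N)$. This is symmetric in $k,l$. By Wick's formula every non-empty principal minor of $A$ has mean zero, so
\begin{equation}\label{signed}
\E\det(\lambda-A)=\lambda^N .
\end{equation}

Let $\tau=0$. By Lemma \ref{lem:ell}(b), outside an event of probability $e^{-cN}$ the singular values of $\lambda-A$ exceed $c$ for all $\lambda\ge m$. In that case $\det(m-A)>0$ and $w=e^T$, where $T=\sum_i\log(\max(s_i,c)/m)$ and $s_i$ are the singular values of $m-A$. Always $w\le e^T$, and $T$ is $O(1)$-Lipschitz. Hence $\|w\|_p\le C_p\E w$. Now \eqref{signed} gives
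\[
\E w=1+2\E[w;\det(m-A)<0]\le1+Ce^{-cN}\E w ,
\]
which proves (a) and (b).

Let $\tau>0$. Then $\bar t$ is independent of $A-\bar t$, and $m+a/m>(1+\tau)\sqrt\rho$. So when $|\bar t+a/m|\le c$, the same argument conditionally on $\bar t$ gives $\PP(\det(m-A)<0\mid\bar t\,)\le e^{-cN}$ and $\E[w^2\mid\bar t\,]\le C\E[w\mid\bar t\,]^2$. For the other values use Lemma \ref{lem:ell}(a). It bounds the density of $\bar t$ under $w\,d\PP$ by $e^{N\psi(t)+o(N)}$, locally uniformly, where
\[
\psi(t)=U\big((m-t)/\sqrt\rho\big)+\log(\sqrt\rho/m)-t^2/2a .
\]
The function $\psi$ is strictly concave, and $\psi=\psi'=0$ at $t=-a/m$. For large $|\bar t|$ use $\E[w\mid\bar t\,]\le(C+C|\bar t|)^N$. We conclude that
\[
\E\big[we^{\sqrt N|\bar t+a/m|};\det(m-A)<0\big]\to0 .
\]
In particular $\E w\to1$. Finally put $a'=N\Var\bar t=a+O(1/N)$. By \eqref{signed} and a Gaussian shift,
\[
\E[\det(1-A/m)e^{kN\bar t}]=e^{Nk^2a'/2}(1-ka'/m)^N .
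\]
Taking $k=\pm N^{-1/2}$ shows that $\E[we^{\sqrt N|\bar t+a/m|}]=O(1)$. With the conditional $L^2$ bound this proves (c).
\end{proof}

\subsection{Absolute determinants}
The next proof starts by writing $|\det|=\det^2/|\det|$, as was done for rank one deformations in \cite{BFI21}.

\begin{lemma}\label{lem:det}
Let $M=B+X\Theta^{1/2}$, where $B$ and $\Theta\ge0$ are deterministic. Then
\begin{equation}\label{det2}
\E(\det M)^2=\int_0^\infty Ne^{-Nx}\det(x\Theta+B^TB)\,dx .
\end{equation}
Suppose that $\|B\|\le C$, $c\le\Theta\le C$, and that $x\in[c,C]$ satisfies $|\av{\Theta(x\Theta+B^TB)^{-1}}-1|\le N^{-2/3}$. Then, uniformly,
\begin{equation}\label{det1}
\E|\det M|=(\sqrt2+o(1))\,e^{-Nx/2}\det(x\Theta+B^TB)^{1/2},\qquad \E(\det M)^2\le C\sqrt N(\E|\det M|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, and by continuity in \eqref{det2}, we may take $\Theta=I$. Put $\Omega=B^TB$. Distinct minors of $X$ are orthogonal in $L^2$. Hence $\E(\det M)^2=\sum_kk!N^{-k}e_{N-k}(\Omega)$, where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. This is \eqref{det2}.

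Next, $|\det M|=(N/2\pi)^{N/2}\int e^{-N|Mv|^2/2}(\det M)^2dv$. Substitute $u=v/\sqrt{1+|v|^2}$, so that $dv=(1-|u|^2)^{-N/2-1}du$. The factor $e^{-N|Mv|^2/2}$ has mean $(1-|u|^2)^{N/2}e^{-Nu\cdot\Omega u/2}$. Tilting by it turns $M$ into $BP+XP^{1/2}$ with $P=I-uu^T$. Applying \eqref{det2}, the powers of $1-|u|^2$ cancel:
\[
\E|\det M|=\Big(\frac N{2\pi}\Big)^{N/2}\!\int_{|u|<1}\!e^{-Nu\cdot\Omega u/2}\int_0^\infty\! Ne^{-Nx'}\det(x'+\Omega)\big[1-|u|^2+x'u\cdot(x'+\Omega)^{-1}u\big]dx'du .
\]
The bracket lies in $[0,1]$. Omit it for the moment and let $\mu=\av{(x+\Omega)^{-2}}$.

The $x'$ integrand is log-concave. By Laplace's method its integral is asymptotic to
\[
\sqrt{2\pi N/\mu}\;e^{-Nx}\det(x+\Omega),
\]
and its mass concentrates at $x$.

The $u$ integral, with its prefactor, equals $\det(x+\Omega)^{-1/2}\E[e^{Nx|u|^2/2};|u|<1]$ for a centred Gaussian vector $u$ of covariance $(x+\Omega)^{-1}/N$. Here $|u|^2$ is a sum of independent squares with comparable weights. It has mean $1+O(N^{-2/3})$ and variance $2\mu/N$. By the local limit theorem the integral is asymptotic to
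\[
\det(x+\Omega)^{-1/2}e^{Nx/2}\,\frac2{Nx}\sqrt{\frac N{4\pi\mu}} .
\]
The normalized measure on the ball thus has density $O(\sqrt N)$ with respect to the Gaussian law. Since quadratic forms concentrate exponentially, the bracket is $x\mu+o(1)$ in probability. Multiplying the three factors proves \eqref{det1}.
\end{proof}

For the rest of this section $\tau=0$. Taking $B=-m$, $\Theta=I$ and $x=1-m^2$ gives $\E\cN\sim\sqrt2e^{N\Sigma}$.

\subsection{The location of the equilibria}
By a \emph{zero} we mean a solution of $g(y)=my$. For $y,y'\in\R^N$ write
\[
R=|y|^2/N,\qquad R'=|y'|^2/N,\qquad q=y\cdot y'/N,\qquad r=(R+R')/2-q .
\]
The components of $g(y)$ are independent, with variance $V(R)+O(1/N)$, where
\[
V(R)=2D((R+s)/2)-D(s).
\]
This function is bounded and concave, with $V(0)>0$, $V(s)=m^2s$ and $V'(s)=\rho<m^2$.

Put $\delta=N^{-9/20}$ and $\cS=\{y:|R-s|\le\delta\}$, and let $Z_\cS$ count the zeros in $\cS$. Call a pair of points of $\cS$ \emph{typical} if $|r-s|\le\delta$. For such a pair $|q|\le2\delta$.

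\begin{proposition}\label{prop:loc}
We have $\E[w(Z-Z_\cS)]=o(e^{N\Sigma})$ and $\E Z_\cS^2\le N^Ce^{2N\Sigma}$. The expected number of atypical pairs of distinct zeros in $\cS$ is $o(e^{2N\Sigma})$.
\end{proposition}

\begin{proof}
Condition on $k\in\{1,2\}$ given points being zeros, one of them $y$. Let $e_1,\dots,e_k$ be an orthonormal basis of their span. Then $J(y)$ is of the form in Lemma \ref{lem:det} with $\Theta\le I$, and its mean acts as $-m$ on the complement of the span. Hadamard's inequality in \eqref{det2} gives, for the conditional expectation $\E'$,
\begin{equation}\label{had}
\begin{split}
\E'(\det J)^2&\le\prod_{j\le k}\E'|Je_j|^2\int_0^\infty Ne^{-Nx}(x+m^2)^{N-k}(1+x)^kdx\\
&\le N^Ce^{N(m^2-1)}\prod_{j\le k}\E'|Je_j|^2 .
\end{split}
\end{equation}
For $A-m$ we have $\Theta\le\rho_N<m^2$, and the same argument with $k=1$ gives $\E'w^2\le C\E'|(A-m)e_1|^2$. Let $\Lambda$ be the squared norm of the conditioning values in the inverse covariance. Then $\E'|Y|^2\le(1+\Lambda)\E|Y|^2$ for every vector $Y$ that is linear in $f$.

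For $k=1$ we have $\Lambda=N\omega$ with $\omega=m^2R/\Var g_1(y)$. By Kac--Rice and Cauchy--Schwarz, the expected number of zeros with radius in $dR$, with or without the weight $w$, is at most
\[
N^Ce^{N\Sigma}e^{-N(\omega-1-\log\omega)/2}(1+\omega)\,dR/R .
\]
Outside $\cS$ we have $|\omega-1|\ge c\delta$, and the first claim follows.

For $k=2$, let $Q=\left(\begin{smallmatrix}R&q\\q&R'\end{smallmatrix}\right)$ and let $\Xi$ be the covariance matrix of $(g_1(y),g_1(y'))$. Let
\[
\mathcal I=\tfrac12\big(\Tr(m^2\Xi^{-1}Q)-2-\log\det(m^2\Xi^{-1}Q)\big)
\]
be the relative entropy of $\mathrm{Normal}(0,m^2Q)$ with respect to $\mathrm{Normal}(0,\Xi)$. Then $\Lambda\le CN(1+\mathcal I)$. Under these two laws the difference of the coordinates has variances $2m^2r$ and $2D(r)$. Relative entropy decreases under projection, so $\mathcal I\ge c(r-s)^2$.

Choose $e_1=(y'-y)/|y'-y|$. On the conditioning event,
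\[
J(y)e_1=\nabla f(y)e_1-\frac{f(y')-f(y)}{|y'-y|},
\]
and the right side has unconditional mean square $O(r)$. The same holds at $y'$. Integrate the Kac--Rice density at fixed $Q$, using the Wishart volume element and \eqref{had}. The expected number of pairs in $dQ$ is at most
\[
N^Ce^{2N\Sigma}e^{-N\mathcal I}(1+\mathcal I)^2\,r(\det Q)^{-3/2}dQ\le N^{C'}e^{2N\Sigma}e^{-(N-4)\mathcal I}\,r(\det\Xi)^{-3/2}dQ .
\]
Both remaining claims follow if $\det\Xi\ge cr$ on $\cS\times\cS$. To see this, write
\[
\det\Xi=D(r)\big(\Xi_{11}+\Xi_{22}-D(r)\big)-\tfrac14(\Xi_{11}-\Xi_{22})^2 .
\]
As $r\to0$ and $N\to\infty$ the first term is $(2m^2s+o(1))r$. The second is at most $(2\rho^2s+o(1))r$, because $(R-R')^2\le8r(s+\delta)$, and $\rho^2<m^2$. For $r\ge c$ the second term is $O(\delta^2)$, while the first is bounded below since $D(2s)<2D(s)$.
\end{proof}

\subsection{The conditional mean}\label{sec:mean}
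Gaussian regression gives $g(y)=\alpha(R)Ay+z(y)$, where $z$ is independent of $A$ and has independent, identically distributed components. Up to $O(1/N)$, also in their derivatives, $\alpha(R)=D'(\frac{R+s}2)/\rho$ and the covariance of $z_1$ is
\[
k(R,R',q)=D(\tfrac{R+s}2)+D(\tfrac{R'+s}2)-D(s)-D(r)-\frac q\rho D'(\tfrac{R+s}2)D'(\tfrac{R'+s}2).
\]
At $(s,s,0)$ the function $k$ and its gradient vanish. At $(s,s,s)$ we have $k=s(m^2-\rho)$ and $\partial_qk=1-\rho$.

We also need that $k$ is non-degenerate along a ray, where $R=\varrho^2$ and $q=\varrho\varrho'$. Expand $k$ in powers of $q$. The coefficient of $q^0$ is $\int(e^{-\kappa R/2}-e^{-\kappa s/2})(e^{-\kappa R'/2}-e^{-\kappa s/2})\,d\nu$. That of $q$ is a Schur complement of the kernel $D'(\frac{R+R'}2)$. Both are positive semidefinite. For $j\ge2$ the $j$th term is $\int\frac{\kappa^j}{j!}\phi_j(\varrho)\phi_j(\varrho')\,d\nu$ with $\phi_j=\varrho^je^{-\kappa\varrho^2/2}$. The vectors $(\phi_j,\phi_j')$ for $j=2,3$ are linearly independent. Hence $z_1$ and $\partial_\varrho z_1$ have a non-degenerate limiting covariance.

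For $y\in\cS$ put $e=y/|y|$ and $B=m-\alpha A$. It follows that the Kac--Rice density of the zeros, given $A$, is
\begin{equation}\label{K}
K(y)=(2\pi\gamma)^{-N/2}e^{-|By|^2/2\gamma}\,\E_X|\det(\bar J+X\Theta^{1/2})|,
\end{equation}
where
\[
\bar J=-B+(\beta_1A+\beta_2)ee^T,\qquad\Theta=\vartheta(I-ee^T)+\vartheta_1ee^T .
\]
The scalars here are deterministic functions of $N$ and $R$ that converge uniformly on $\cS$. In particular $\alpha\to1$, $\gamma\to s(m^2-\rho)$, $\vartheta\to1-\rho$ and $\lim\vartheta_1>0$.

Let $\Omega_\alpha=(m-\alpha A)^T(m-\alpha A)$. By Lemma \ref{lem:ell}(b), with probability $1-e^{-cN}$ the spectra of $\Omega_\alpha$ for $|\alpha-1|\le c$ lie in a fixed compact interval $I_0\subset(0,\infty)$. Fix a smooth function $\chi$ which is the identity near $I_0$, has compactly supported derivative, and has $\inf\chi>0$. For $-c\le\zeta\le2$ put $\mu_N(\alpha,\zeta)=\E\av{(\zeta+\chi(\Omega_\alpha))^{-1}}$. Let $\cG$ be the event that
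\begin{itemize}
\item these spectra lie in $I_0$;
\item $|\av{(\zeta+\Omega_\alpha)^{-1}}-\mu_N(\alpha,\zeta)|\le N^{-3/4}$ for all such $\alpha,\zeta$;
\item each word in $A,A^T$ of length at most $1/\epsilon_N$ has normalized trace within $\epsilon_N$ of its limit.
\end{itemize}
If $\epsilon_N\to0$ slowly, concentration and a net in $(\alpha,\zeta)$ give $\PP(\cG^c)\le e^{-c\sqrt N}$. Define
\begin{equation}\label{S}
L_\eta=\tfrac12\Tr\log(\eta^2+\chi(\Omega_1)),\qquad\eta_*=(1-\rho)\sqrt{1-m^2},\qquad S=L_{\eta_*}-L_0-\E(L_{\eta_*}-L_0).
\end{equation}

\begin{proposition}\label{prop:mean}
There are constants $c_N>0$ such that $\big(\E[Z_\cS\mid A]/c_N-e^S\big)1_\cG\to0$ in $L^2$.
\end{proposition}

\begin{proof}
All estimates are uniform on $\cG$ and for $|R-s|\le\delta$. Write $\Omega=\Omega_\alpha$, and choose deterministic $x$ and $\zeta$ with
\[
\vartheta\mu_N(\alpha,x\vartheta)=1,\qquad(\gamma/R)\,\mu_N(\alpha,\zeta)=1 .
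\]
The function $\mu_N$ and its limit are strictly decreasing in the second argument. By Lemma \ref{lem:lin} the solutions exist, with $x\vartheta\to\eta_*^2$ and $\zeta\to0$.

Bounded perturbations of finite rank change normalized traces by $O(1/N)$, so Lemma \ref{lem:det} applies to \eqref{K} with this $x$. It gives
\[
\E_X|\det(\bar J+X\Theta^{1/2})|=(\sqrt2+o(1))e^{-Nx/2}\det(x\vartheta+\Omega)^{1/2}\Delta(e)^{1/2},\qquad\Delta(e)=\frac{\det(x\Theta+\bar J^T\bar J)}{\det(x\vartheta+\Omega)} .
\]
The two matrices in $\Delta$ have spectra in $[c,C]$ and differ by rank at most two. Thus $c\le\Delta\le C$. Also $\Delta$ is a polynomial with convergent coefficients in finitely many forms $e\cdot Pe$, where $P$ is a product of factors $A$, $A^T$ and $(x\vartheta+\Omega)^{-1}$.

Let $u$ be centred Gaussian with covariance $\gamma(\zeta+\Omega)^{-1}/NR$. Up to a deterministic factor, the integral of $e^{-NR\,e\cdot\Omega e/2\gamma}$ over the unit sphere is $\det(\zeta+\Omega)^{-1/2}$ times the density of $|u|^2$ at $1$. By the local limit theorem this density is $(c+o(1))\sqrt N$ with $c$ deterministic. Restricting to $||u|^2-1|\le1/N$ shows further that
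\begin{equation}\label{dom}
\text{the law proportional to }e^{-NR\,e\cdot\Omega e/2\gamma}de\text{ has density }O(\sqrt N)\text{ with respect to that of }u/|u| .
\end{equation}
Under this law each $e\cdot Pe$ therefore concentrates at $(\gamma/R)\av{P(\zeta+\Omega)^{-1}}$. On $\cG$ these traces converge to constants, by polynomial approximation. So the average of $\Delta^{1/2}$ tends to a positive constant, and
\[
\E[Z_\cS\mid A]=(1+o(1))\int_{s-\delta}^{s+\delta}c_N(R)e^{S_R}dR\qquad\text{on }\cG .
\]
Here $c_N(R)>0$ is deterministic and $S_R$ is $\frac12\Tr[\log(x\vartheta+\chi(\Omega))-\log(\zeta+\chi(\Omega))]$ minus its mean. The variables $S_R$ and $S$ are $O(1)$-Lipschitz, and the gradient of $S_R-S$ tends to zero in $L^2$. By concentration and the Poincar\'e inequality, $e^{S_R}-e^S\to0$ in $L^2$ uniformly in $R$. Take $c_N=\int c_N(R)\,dR$.
\end{proof}

\subsection{The conditional variance and Gaussian fluctuations}
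\begin{proposition}\label{prop:var}
Uniformly on $\cG$, the conditional expectation given $A$ of the number of ordered typical pairs of zeros is at most $(1+o(1))\E[Z_\cS\mid A]^2$.
\end{proposition}

\begin{proof}
Fix a typical pair $y,y'$, with primes marking quantities at $y'$. Since $k$ vanishes to second order at $(s,s,0)$, the covariance of $z_1(y)$ and $z_1(y')$ is $O(\delta^2)$, and its derivatives in $R,R',q$ are $O(\delta)$.

Condition on $z(y)=By$ and $z(y')=B'y'$. The second condition changes the parameters $\bar J,\Theta$ of $J=J(y)$ by matrices of bounded rank and norm $O(\delta)$. By \eqref{det1} it changes $\E|\det J|$ by a factor $1+o(1)$, and likewise for $J'$. We claim that
\begin{equation}\label{factor}
\E|\det J\det J'|\le(1+o(1))\,\E|\det J|\,\E|\det J'| .
\end{equation}

Let $Y,Y'$ be the $N\times2$ restrictions of $J,J'$ to the span of $y,y'$. By rotation invariance they are independent of the restrictions to its complement. The latter are $-B_\perp+\sqrt\vartheta X_\perp$ and $-B'_\perp+\sqrt{\vartheta'}X'_\perp$, where corresponding entries of $X_\perp,X'_\perp$ have correlation $\epsilon=O(\delta)$.

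Given $Y$, we have $|\det J|=\det(Y^TY)^{1/2}|\det M|$. Here $M$ is the matrix of size $N-2$ obtained by projecting $-B_\perp+\sqrt\vartheta X_\perp$ off the range of $Y$. Lemma \ref{lem:det} applies to $M$ uniformly in $Y$. With the Schur complement formula it yields
\[
\E\big[|\det J|\,\big|\,Y\big]=(\sqrt2+o(1))e^{-Nx/2}\det(x\vartheta+B_\perp^TB_\perp)^{1/2}\det(Y^THY)^{1/2},
\]
where $H=x\vartheta(x\vartheta+B_\perp B_\perp^T)^{-1}$ satisfies $c\le H\le1$. The $2\times2$ matrix $Y^THY$ concentrates in every $L^p$ about its mean, whose eigenvalues are in $[c,C]$. So $\E[|\det J|\mid Y]/\E|\det J|\to1$ in $L^2$.

Given $Y,Y'$, hypercontractivity \cite{N73} bounds the mean of $|\det J\det J'|$ by the product of the two $L^{1+|\epsilon|}$ norms. By H\"older's inequality and the second bound in \eqref{det1}, each of these is at most $N^{O(\delta)}=1+o(1)$ times the $L^1$ norm. This proves \eqref{factor}.

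The joint density of $z(y),z(y')$ at $(By,B'y')$, divided by the product of the marginal densities, is $\exp O(\delta^2|By\cdot B'y'|+N\delta^4)$. This is always at most $e^{CN^{1/10}}$, and it is $1+o(1)$ if $|By\cdot B'y'|\le N^{3/4}$. By \eqref{dom} and the bounds on $\Delta$, the remaining pairs carry a fraction at most $e^{-c\sqrt N}$ of the measure $K(y)K(y')\,dy\,dy'$. Integrating proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:loc}, Lemma \ref{lem:centre}(b) and H\"older's inequality give $\E[w(Z-Z_\cS1_\cG)]=o(e^{N\Sigma})$. By Lemma \ref{lem:centre}(a) and Proposition \ref{prop:mean},
\[
\E\cN\le\E[wZ]\le Cc_N+o(e^{N\Sigma}),
\]
so $c_N\ge ce^{N\Sigma}$. The three propositions now give $\E[\Var(Z_\cS\mid A);\cG]=o(c_N^2)$. Therefore
\begin{equation}\label{L1}
\E\big[w\,|Z/c_N-e^S|\big]\to0 .
\end{equation}
On $\cG$ the weight $w$ is a constant multiple of $e^{L_0}$. By Lemma \ref{lem:lin}, the pair $(S,L_0-\E L_0)$ converges to a Gaussian vector, and it is uniformly subgaussian. So under $w\,d\PP$ the law of $S$ converges to $\mathrm{Normal}(\mu,\sigma^2)$, where $\mu=\lim\Cov(S,L_0)$. By \eqref{L1} and Lemma \ref{lem:centre}(a), $\log(\cN/c_N)$ has the same limit and $\cN/c_N$ is uniformly integrable. Hence $\E\cN/c_N\to e^{\mu+\sigma^2/2}$, and the theorem follows.
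\end{proof}

\section{The effect of a gradient component}
We now prove Theorem \ref{th:tau}. Each equilibrium is counted with weight $1/|\det J|$, which removes the determinant from the Kac--Rice formula. We first estimate the Gaussian densities that remain, and then prove the upper and lower bounds in turn.

\subsection{Gaussian estimates}
Let a vector $Y$ with density $\varphi_Y$ and a scalar $\ell$ be jointly centred Gaussian. Tilting by $e^{p\cdot Y+\ell}$ only shifts the mean of $Y$. Hence for every $p$,
\begin{equation}\label{chern}
\varphi_Y(b)\,\E[e^\ell\mid Y=b]\le\varphi_Y(0)\exp\big(\tfrac12\Var(p\cdot Y+\ell)-p\cdot b\big),
\end{equation}
with equality when the tilted mean is $b$, that is, for the minimizing $p$.

Let $L=\sum_j(p_j\cdot f(x_j)-N\theta_jt(x_j))$. Put $r_{jk}=|x_j-x_k|^2/2N$ and $\pi_{jk}=p_j\cdot(x_j-x_k)/N$. Differentiating \eqref{cov} gives
\[
\Cov(f(x),\dv f(y))=(\tau D'(r)+O(1/N))(x-y),\qquad\Cov(\dv f(x),\dv f(y))=N\tau D'(r)+O(1).
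\]
So for bounded $\pi_{jk}$ and $\theta_j$,
\begin{equation}\label{varL}
\Var L=\sum_{j,k}\Gamma(r_{jk})\,p_j\cdot p_k+N\tau\sum_{j,k}D'(r_{jk})(\pi_{jk}-\theta_j)(\pi_{kj}-\theta_k)+O(1).
\end{equation}
The index $j=0$ will refer to the origin. If $\bar f$ replaces $f$ there, the coefficients change by the smoothing rule.

For $\tau<1$ we apply \eqref{chern} to $Y=(g(y),\bar t\,)$ or $Y=(g(y_1),g(y_2),\bar t\,)$, and divide by the density of $\bar t$. The coordinates orthogonal to the points determine $\varphi_Y(0)$ up to a factor polynomial in $N$ and, for two points, in $1/r$. Indeed, $f^{(0)}$ bounds the covariance of the remaining coordinates from below. It contributes the matrix $\Xi$ of Proposition \ref{prop:loc}, and it contributes $c/N^2$ to the conditional variance of $\bar t$.

We will meet the function $H(v,d)=\frac12\big(v(1+d)^2-1-\log v\big)-d$. Suppose that $v\ge c$ and $0\le\alpha\le\alpha_0\min(1,\sqrt v)$, with $\alpha_0<1$. Then
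\begin{equation}\label{H}
d=\frac{1-v}{v+\alpha}\quad\text{is bounded, and}\quad H(v,d)+\tfrac12\alpha d^2\le-c'd^2 .
\end{equation}
This holds because, for fixed $\alpha$, the left side vanishes at $v=1$ and has $v$-derivative $\frac{(1-v)(v-\alpha^2)}{2v(v+\alpha)^2}$.

\begin{lemma}\label{lem:unif}
Let $\Phi(\lambda)=\frac{\lambda^2}{2(1+\tau)}-\frac12$ and $\epsilon>0$. With high probability every equilibrium $x$ satisfies $|x|^2\le CN$, $|t(x)|\le C$ and $|\det J(x)|\le e^{N(\Phi(m-t(x))+\epsilon)}$. If $\tau<1$, the centre also satisfies $|x_0|^2\le CN$. The constant $C$ can be taken uniform in $m\in[\frac12,1)$.
\end{lemma}

\begin{proof}
The bounds on $x$, $t(x)$ and $x_0$ follow from the Kac--Rice formula and Gaussian tails, since a stationary field is independent of its Jacobian at the same point and $\E(\det J)^2\le C^N$. For the determinant, apply Lemma \ref{lem:ell}(a) to $\nabla f(x)-t(x)$, on a net of mesh $N^{-C'}$ in $x$ and $\lambda$. The net has $e^{O(N\log N)}$ points, and each fails with probability $e^{-cN^2}$. The bound extends off the net because $\ell_\eta$ is Lipschitz, and because with high probability $\|\nabla^2f\|\le N^C$ on the ball, by Dudley's entropy bound.
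\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof of Theorem \ref{th:tau}(i)]
With high probability $|t(0)|\le\epsilon$. By Lemma \ref{lem:unif} and Markov's inequality, it suffices to bound on this event the expected sum of $e^{N\Phi(m-t(x))}/|\det J(x)|$ over the equilibria. We group them by $R=|x|^2/N$ and into finitely many classes $|t(x)+\tau\theta|\le\epsilon$.

Bound the indicators of the two constraints by $\exp N(-\theta(t(x)+\tau\theta)-\theta_0t(0)+C\epsilon)$. Apply \eqref{chern} and \eqref{varL} with $Y=f(x)$ and $p=mx/\Gamma(0)$, and optimize over $\theta_0$. With $\omega=m^2R/\Gamma(0)$, the exponential rate of the expected sum is at most $O(\epsilon)$ plus
\begin{equation}\label{rate}
\Sigma-\frac{\tau(\theta-m)^2}{2(1+\tau)}-\frac{\omega-1-\log\omega}2-\frac\tau2D'(R/2)^2\Big(\frac\omega m-\theta\Big)^2 .
\end{equation}
Here the first two terms equal $\Phi(m+\tau\theta)-\tau\theta^2/2-\log m$. The three subtracted terms are non-negative, and they cannot all vanish because $m\ne1/m$. Compactness gives (i).
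\end{proof}

\begin{proof}[Proof of the upper bound in (iii)]
Here constants do not depend on $m$, which is close to $1$. Note that $s\to0$ as $m\uparrow1$. Put $b=1-m\theta$. By \eqref{rate} and $\Sigma\sim(1-m)^2$, with high probability all equilibria have $|b|\le C(1-m)$.

By Lemmas \ref{lem:centre} and \ref{lem:unif} we may sum instead over the zeros $y$ with $R\le C$, conditionally on $\bar t=-a/m+o(1)$. Apply \eqref{chern} and \eqref{varL} with
\[
p_1=-p_0=\frac{(1+d)y}{mR},\qquad\theta_1=\theta+\frac\xi m,\qquad\theta_0=\frac{1+\zeta}m .
\]
Put $v=V(R)/m^2R$ and $a_1=\tau D'(\frac{R+s}2)$. The rate is at most $\Sigma-\frac{\tau(\theta-m)^2}{2(1+\tau)}+\mathcal E+O(\epsilon)$, where
\begin{equation}\label{E}
\mathcal E=H(v,d)+m^{-2}\big[a_1(b+d-\xi)(d-\zeta)+\tfrac12\tau\xi^2+\tfrac12a\zeta^2\big].
\end{equation}

Fix a large $\Lambda$, and choose $\xi=\frac{a_1d}{a_1+\tau}-\Lambda b$ and $\zeta=\frac{a_1d}{a_1+\tau}+\Lambda b$. Since $a\le\tau$,
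\[
\mathcal E\le H(v,d)+\tfrac12\alpha d^2+m^{-2}\big[|bd|-a_1\Lambda b^2+(\tau-a_1)\Lambda^2b^2\big],\qquad\alpha=\frac{2a_1\tau}{m^2(a_1+\tau)} .
\]
By concavity $m^2v\ge V'(R)=a_1/\tau$. Hence $v\ge c$ and $\alpha\le\sqrt{a_1\tau}/m^2\le(\tau/m^2)\min(1,\sqrt v)$. So we may choose $d$ as in \eqref{H}.

For $R\ge s$ we have
\[
m^2R-V(R)\ge\int_s^R\big(D'(s)-D'(\tfrac{R'+s}2)\big)dR'\ge c(R-s)^2 .
\]
Thus $|d|\ge cR$ when $R\ge2s$. In all cases, then, $\tau-a_1\le C(R+s)\le C'(|d|+s)$. Maximizing over $d$ gives
\[
\mathcal E\le\big(C-\tau\Lambda+Cs\Lambda^2+C\Lambda^4b^2\big)b^2\le-\tfrac12\tau\Lambda b^2
\]
for $m$ close enough to $1$. Since $\theta-m=(1-m^2-b)/m$, maximizing over $b$ yields $\Sigma^+\le\Sigma_*+C(1-m)^2/\Lambda$. Finally $\Sigma_*\sim\frac{1-\tau}{1+\tau}(1-m)^2$, and $\Lambda$ is arbitrary.
\end{proof}

\subsection{The lower bound}
We prove (ii). This also completes (iii), since $\rho\to1$ as $m\uparrow1$. The hypothesis implies $\tau<m^2$. Hence $\lambda:=m+\tau/m<1+\tau$ and $\Sigma_*>-\log m-\frac{1-m^2}{1+m^2}>0$. By Lemma \ref{lem:centre} we may condition throughout on a value $\bar t=-a/m+O(N^{-2/5})$, and bound $Z$ from below.

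\medskip\noindent\emph{The first moment.} Fix a small $\epsilon>0$. Let $W$ be the sum of $e^{-Nt(y)/m}/|\det J(y)|$ over the zeros in the thin shell $s\le R\le s+e^{-4\epsilon N}$. We use the equality case of \eqref{chern}, in which $p_1$ is parallel to $y$ by symmetry. The function to minimize is \eqref{E} with $v=1$, $a_1=a$ and $b=\xi=0$. This is a positive definite form in $(d,\zeta)$, so
\begin{equation}\label{EW}
\log\E W=N\big(\tau/2m^2-\log m-4\epsilon\big)+O(N^{3/5}).
\end{equation}

Call a zero $y$ \emph{good} if
\begin{gather*}
|t(y)+\tau/m|\le\epsilon,\qquad|\det J(y)|\ge e^{N(\Phi(\lambda)-\epsilon)},\\
\|J(y)^{-1}\|\le e^{\epsilon N/8},\qquad\sup_{|y'-y|\le1}\|\nabla^2f(y')\|\le e^{\epsilon N/8}.
\end{gather*}
Let $W_g$ be the part of $W$ coming from good zeros. We claim that
\begin{equation}\label{good}
\E(W-W_g)\le e^{-cN}\E W .
\end{equation}
We must check the four conditions under the Gaussian law conditioned on $g(y)=my$ and tilted by $e^{-Nt(y)/m}$. By \eqref{varL}, $t(y)$ has mean $-\tau/m+o(1)$, and its variance is $O(1/N)$. The fourth condition follows from Dudley's bound and Markov's inequality.

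Compress $\nabla f(y)$ to $y^\perp$ and take the traceless part. By rotation invariance this is independent of $g(y),t(y),\bar t$, so it keeps its original law. Lemma \ref{lem:ell}(a) and interlacing give $\ell_\eta(J)\ge\Phi(\lambda)-\epsilon/2$ with probability $1-e^{-cN}$, for each fixed $\eta>0$. Next apply Section \ref{sec:mean} to $f^{(0)}$, given $f^{(1)}$. Since $\Theta\ge c$ there, and tilting only shifts means, $J$ is the sum of $cX$ and an independent matrix. Lemma \ref{lem:small} now gives the second and third conditions, proving \eqref{good}.

By \eqref{EW}, each good zero has weight at most $e^{-N(\Sigma_*-C\epsilon)}\E W$. So it suffices to show that $W_g\ge e^{-o(N)}\E W$ with high probability.

\medskip\noindent\emph{The second moment.} As $\Sigma_*>0$, the diagonal contributes at most $e^{-cN}(\E W)^2$ to $\E W_g^2$. Distinct good zeros are at least $e^{-\epsilon N/4}$ apart, so $r\ge e^{-\epsilon N}$. Pairs with $r\ge2s-e^{-\epsilon N}$ have volume $e^{-cN^2}$ and density at most $C^N$. For the other pairs, the thickness of the shell is negligible in the following computation, and we set $R=R'=s$.

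Use the coordinates $y_\pm=(y_1\pm y_2)/\sqrt2$, and similarly $p_\pm$. Then $|y_-|^2=Nr$ and $|y_+|^2=N(2s-r)$. Apply \eqref{chern} and \eqref{varL} with
\[
p_\pm=\frac{N(1+d_\pm)}{m|y_\pm|^2}y_\pm,\qquad p_0=-p_1-p_2,\qquad\theta_1=\theta_2=\frac1m,\qquad\theta_0=\frac{1+\zeta}m .
\]
The pairs in $dr$ contribute at most $(\E W)^2e^{N\Psi(r)+O(N^{3/5})}(r(2s-r))^{-C}dr$, where
\begin{gather*}
\Psi=H(v_+,d_+)+H(v_-,d_-)+m^{-2}\big[\tau D'(r)d_-^2+a(d_++d_-)(d_+-\zeta)+\tfrac12a\zeta^2\big],\\
v_-=\frac{D(r)}{m^2r},\qquad v_+=\frac{2D(s)-D(r)}{m^2(2s-r)} .
\end{gather*}
Taking $\zeta=d_++d_-$ gives $\Psi\le\sum_\pm\big(H(v_\pm,d_\pm)+\frac12\alpha_\pm d_\pm^2\big)$, with
\[
\alpha_+=\tau\rho/m^2,\qquad\alpha_-=\tau\max(2D'(r)-\rho,0)/m^2 .
\]
By concavity $2D(s)-D(r)\ge m^2s+\rho(s-r)\ge\rho(2s-r)$, so $\alpha_+\le\tau\min(1,v_+)$. For $r\le s$ we have $v_-\ge1$ and $\alpha_-\le\tau(2-\rho)/m^2<1$. For $r\ge s$ we have $v_-\le1$ and $\alpha_-\le\tau D'(r)/m^2\le\tau v_-$. Thus \eqref{H} applies to both signs and gives $\Psi(r)\le-c(r-s)^2$, with $c$ independent of $\epsilon$. For small $\epsilon$ we conclude that
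\begin{equation}\label{W2}
\E W_g^2\le e^{CN^{3/5}}(\E W)^2 .
\end{equation}
Moreover, the diagonal and the pairs with $|r-s|\ge N^{-1/20}$ contribute at most $e^{-cN^{9/10}}(\E W)^2$.

\medskip\noindent\emph{From small to high probability.} Expand $\sqrt{1-\tau}f^{(0)}$ in spherical harmonics on each sphere about the origin, and let $z$ now denote the part of degree $100$. It is independent of $\cF=\sigma(f-z)$, while $\bar f(0)$ and $\bar t$ are $\cF$-measurable. Its components are independent, with covariance $\gamma_N(R,R')P(q/\sqrt{RR'})$. Here
\[
P(x)=\E\big(x+i\sqrt{1-x^2}\,\upsilon\big)^{100},
\]
with $\upsilon$ a coordinate of a uniform point of $S^{N-2}$, is the normalized Gegenbauer polynomial. Its leading coefficient tends to one, and every power of $x$ has non-negative Gegenbauer coefficients. The term $q^{100}$ in the expansion of $\Gamma(r)$ therefore gives $\gamma_N(R,R)\ge c$ on the shell.

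Put $F(y)=my-g(y)+z(y)$, which is $\cF$-measurable. By Dudley's bound and concentration, $|F|\le C\sqrt N$ on the shell with probability at least $1-e^{-N}$. We work on this event. The variable $\dv z(y)$ has variance $O(1)$, and its covariance with $z(y)$ has norm $O(N^{-1/2})$. So the Kac--Rice formula gives
\[
M:=\E[W\mid\cF]=e^{O(1)}\int(2\pi\gamma_N(R,R))^{-N/2}\exp\Big(-\frac{|F(y)|^2}{2\gamma_N(R,R)}-\frac{\dv(f-z)(y)}m\Big)dy,
\]
the integral being over the shell. Its logarithm is $O(\sqrt N)$-Lipschitz on our event, and so extends to such a function everywhere.

Apply the Paley--Zygmund inequality to $\E[W_g\mid\cF]\le M$. By \eqref{good} and \eqref{W2}, $\PP(M\ge\E W/4)\ge e^{-CN^{3/5}}$. Concentration then shows that with high probability
\begin{equation}\label{M}
M\ge e^{-CN^{4/5}}\E W .
\end{equation}

If $|r-s|\le N^{-1/20}$, then $P,P',P''$ are $O(N^{-4})$ at $q/\sqrt{RR'}$. Hence so are all covariances between $(z_1,\nabla z_1)(y)$ and $(z_1,\nabla z_1)(y')$. For these pairs the conditional two-point density of $W$ is $1+o(1)$ times the product of its one-point densities. By Markov's inequality and \eqref{M}, with high probability all other terms of $\E[W_g^2\mid\cF]$ sum to $o(M^2)$, and $\E[W-W_g\mid\cF]=o(M)$. Therefore
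\[
\E[W_g\mid\cF]=(1-o(1))M,\qquad\E[W_g^2\mid\cF]\le(1+o(1))M^2 .
\]
Chebyshev's inequality gives $W_g\ge M/2$ with high probability. Thus $\Sigma^-\ge\Sigma_*-C\epsilon$, and letting $\epsilon\to0$ completes the proof of Theorem \ref{th:tau}.\qed

\appendix
\section{Miscellaneous Lemmas}
The first lemma collects known facts. Let $X_\tau$ be the traceless part of $\nabla f(0)$. In law it is the traceless part of a real Gaussian elliptic matrix with correlation $\tau$. Let $U$ be the logarithmic potential of the elliptic law, restricted to the real line. As recalled in \cite{K22}, $U$ is even and $C^1$, and
\[
U=\Phi\ \text{ on }[-1-\tau,1+\tau],\qquad U(1/G+\tau G)=\tau G^2/2-\log G\ \text{ for }0<G\le1 .
\]
In particular $U$ is concave on $[1+\tau,\infty)$, and $U\le\Phi$. Put $\ell_\eta(M)=\frac12\av{\log(\eta^2+M^TM)}$.

\begin{lemma}\label{lem:ell}
(a) For fixed $\eta>0$, the variable $N\ell_\eta(X_\tau-\lambda)$ is $O(1)$-Lipschitz. The mean of $\ell_\eta(X_\tau-\lambda)$ converges to a function that decreases to $U(\lambda)$ as $\eta\downarrow0$. Both limits are locally uniform in $\lambda\in\R$.

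(b) For $\lambda_0>1+\tau$ there is $c>0$ such that, with probability at least $1-e^{-cN}$ for large $N$, all singular values of $X_\tau-\lambda$ exceed $c$ for all $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
The Lipschitz bound follows by differentiation. The matrices $X_\tau$ converge in $*$-moments to an elliptic element, whose Brown measure is the elliptic law \cite{BL01}. Its logarithmic Fuglede--Kadison determinant at $\lambda$ is therefore $U(\lambda)$, and Dini's theorem completes (a). O'Rourke and Renfrew \cite[Section 2]{OR14} prove that the least singular value is bounded below with high probability, uniformly at a fixed distance from the ellipse. Concentration of this infimum gives (b).
\end{proof}

\begin{lemma}\label{lem:small}
Fix $c_0,\epsilon>0$. There are $\eta,c>0$ such that for large $N$ and every deterministic $B$, with probability at least $1-e^{-cN}$ the matrix $M=B+c_0X$ satisfies
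\[
\|M^{-1}\|\le e^{\epsilon N/8},\qquad\log|\det M|\ge N\ell_\eta(M)-\epsilon N/4 .
\]
\end{lemma}

\begin{proof}
Let $s_1\le s_2\le\cdots$ be the singular values of $M$. Then $(s_1\cdots s_k)^{-1}$ is at most the sum of the absolute $k\times k$ minors of $M^{-1}$. Each minor is, up to sign, the reciprocal determinant of a Schur complement. This complement is a $k\times k$ block of $c_0X$ plus an independent matrix. Its absolute determinant is a product of distances, so by Anderson's inequality it stochastically dominates a product of independent variables $c_0\chi_j/\sqrt N$, $1\le j\le k$. Hence
\[
\E(s_1\cdots s_k)^{-1/2}\le\tbinom Nk^2(CN/k)^{k/4}\le(CN/k)^{3k}.
\]
For small $\delta'>0$ it follows that $s_1\cdots s_k\ge e^{-\epsilon N/8}$ for all $k\le\delta'N$, with probability $1-e^{-cN}$. On this event fewer than $\delta'N$ singular values lie below $\eta_0=\min(\frac12,e^{-\epsilon/4\delta'})$, so their product is at least $e^{-\epsilon N/8}$. Now choose $\eta\le\frac12$ with $\log(1+\eta^2/\eta_0^2)\le\epsilon/4$.
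\end{proof}

The last lemma is a standard computation for linear statistics, compare \cite{CES21}.

\begin{lemma}\label{lem:lin}
Let $\tau=0$. In probability, $\av{\Omega_1^{-1}}\to1/(m^2-\rho)$ and $\av{(\eta_*^2+\Omega_1)^{-1}}\to1/(1-\rho)$. After centring, the pair $(L_{\eta_*},L_0)$ of \eqref{S} converges to a Gaussian vector, and $\Var S\to\sigma^2>0$.
\end{lemma}

\begin{proof}
Put $B=m-A$. For $\eta>0$ let
\[
\mathbf G_\eta=\begin{pmatrix}\eta&-B\\B^T&\eta\end{pmatrix}^{-1},
\]
whose upper right block is $\mathbf U_\eta=B(\eta^2+\Omega_1)^{-1}$. For a $2\times2$ matrix $T$ put $\mathcal D(T)=\mathrm{diag}(T_{22},T_{11})$. Integrate by parts in $A$. Normalized traces concentrate and the transposed terms are $O(1/N)$. So the $2\times2$ matrix of normalized block traces of $\mathbf G_\eta$ converges to a solution of
\[
M_\eta^{-1}=\begin{pmatrix}\eta&-m\\m&\eta\end{pmatrix}+\rho\mathcal D(M_\eta),\qquad M_\eta=\begin{pmatrix}v_\eta&h_\eta\\-h_\eta&v_\eta\end{pmatrix},\quad v_\eta\ge0 .
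\]
Thus $v_\eta=\omega/(\omega^2+m^2)$ and $h_\eta=m/(\omega^2+m^2)$, where $\omega>0$ is the unique solution of $\eta=\omega-\rho\omega/(\omega^2+m^2)$. It follows that
\[
\av{(\eta^2+\Omega_1)^{-1}}\to v_\eta/\eta=1/(\omega^2+m^2-\rho).
\]
The spectral gap of $\Omega_1$ allows $\eta\downarrow0$, here and below. The values $\eta=0$ and $\eta=\eta_*$ correspond to $\omega=0$ and $\omega=\sqrt{1-m^2}$. This proves the first claim, and gives $(v,h)=(0,1/m)$ and $(v,h)=(\sqrt{1-m^2},m)$ respectively.

Let $A'$ be a copy of $A$ with entrywise correlation $u\in[0,1]$. Put $\varrho=u\rho$ and $E=\mathrm{diag}(0,1)$. The same integration by parts shows that the block traces of $\mathbf G_\eta(A)E\mathbf G_{\eta'}(A')$ converge to the solution of
\[
T=M_\eta\big(E-\varrho\mathcal D(T)\big)M_{\eta'} .
\]
Write $h=h_\eta h_{\eta'}$ and $v=v_\eta v_{\eta'}$. The diagonal entries of this equation read
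\[
(1-\varrho h)T_{11}+\varrho vT_{22}=-h,\qquad\varrho vT_{11}+(1-\varrho h)T_{22}=v .
\]
The determinant $\Delta(\varrho)=(1-\varrho h)^2-\varrho^2v^2$ is positive, because $h+v\le m^{-2}$, and $T_{11}=\Delta'/2\Delta$. Now $-T_{11}$ is the limit of $\av{\mathbf U_\eta(A)\mathbf U_{\eta'}(A')^T}$. Also $\nabla_AL_\eta$ is bounded in norm and equals $-\mathbf U_\eta$ on $\cG$. The Gaussian covariance formula gives
\[
\Cov(L_\eta,L_{\eta'})\to-\int_0^\rho T_{11}\,d\varrho=-\tfrac12\log\Delta(\rho).
\]
Therefore
\[
\Var S\to-\tfrac12\log\big[(1-\rho m^2)^2-\rho^2(1-m^2)^2\big]+2\log(1-\rho)-\log(1-\rho/m^2),
\]
which is \eqref{sigma}. Since $\Cov(S,\Tr A)\to\rho(1/m-m)$ and $\Var\Tr A\to\rho$, we have $\sigma^2\ge\rho(1/m-m)^2>0$.

Finally, a fixed linear combination $L$ of $L_{\eta_*}$ and $L_0$ is the trace of a smooth function of the Hermitization of $B$. In the standard Gaussian variables, its gradient has norm $O(1)$ and its Hessian has operator norm $O(1/N)$. Chatterjee's inequality \cite[Theorem 2.2]{C09} bounds the total variation distance of $L$ from the normal law with the same mean and variance by $C\|\nabla L\|_{4}\|\nabla^2L\|_{4}/\Var L$. So $L-\E L$ has a Gaussian limit, possibly degenerate.
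\end{proof}

\end{document}
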